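\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Mean curvature, K\"ahler balls and the first Hodge eigenvalue of a boundary\footnote{Classification AMS 2020: 58J50, 58J32, 53C24, 53C29.\newline Keywords: manifolds with boundary, Hodge Laplacian, Reilly formula, rigidity, holonomy.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raulot and Savo bounded the first eigenvalue of the Hodge Laplacian on exact $p$-forms of the boundary of a non-negatively curved $(n+1)$-manifold from below by the product of the lowest $p$-curvature and the lowest $(n-p+1)$-curvature. We replace the second factor by $n-p+1$ times the lowest mean curvature, assuming only that the curvature term of the Bochner formula is non-negative in degrees $1$, $p-1$ and $p$. In the middle degree we obtain the minimum of the pointwise product. We also determine the equality case of the Raulot--Savo inequality without any assumption on the Ricci curvature. The Euclidean ball is the only extremal unless $p$ and $n+1$ are both even. In that case the extremals are the K\"ahler manifolds with umbilical boundary of constant mean curvature. They are all diffeomorphic to a ball, and non-flat ones exist for every such $p$ and $n$.
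\end{abstract}

\section{Introduction}

Throughout the paper $\Omega$ is a compact, connected, oriented Riemannian manifold of dimension $n+1\geq3$ with smooth boundary $\Sigma$. Let $\eta_1\leq\dots\leq\eta_n$ be the principal curvatures of $\Sigma$ for the inner normal. We write $H$ for their average and $\sigma_p=\eta_1+\dots+\eta_p$ for the lowest $p$-curvature, and we denote the minima of these functions by $H(\Sigma)$ and $\sigma_p(\Sigma)$. The quotient $\sigma_p/p$ is non-decreasing in $p$ and equals $H$ when $p=n$.

Let $\lambda'_{1,p}(\Sigma)$ be the first eigenvalue of the Hodge Laplacian on exact $p$-forms of $\Sigma$. By Hodge duality it suffices to consider $1\leq p\leq\frac{n+1}2$. Let $W^{[p]}_\Omega$ be the curvature term in the Bochner formula for $p$-forms on $\Omega$, so that $W^{[1]}_\Omega=\Ric_\Omega$. Raulot and Savo \cite[Theorems 1 and 5]{RS} extended the Reilly formula \cite{reilly} to forms and proved that, if $W^{[p]}_\Omega\geq0$ and $\sigma_p(\Sigma)>0$, then
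\begin{equation}\label{rs}
\lambda'_{1,p}(\Sigma)\geq\sigma_p(\Sigma)\,\sigma_{n-p+1}(\Sigma).
\end{equation}
When moreover $\Ric_\Omega\geq0$, they showed that equality characterizes Euclidean balls. The case $p=1$ contains an estimate of Xia \cite{xia}. Later, Kwong \cite{kwong} took a positive lower bound of $W^{[p]}_\Omega$ into account, and Ginoux, Habib and Raulot \cite{GHR} proved an integral inequality for all exact forms. Under the assumption $W^{[p]}_\Omega\geq0$ both results give back \eqref{rs}, and the characterization of the ball in \cite{kwong} again requires $\Ric_\Omega\geq0$.

The subject of this paper is the role of the Ricci curvature in this theorem. With it, the inequality can be strengthened. Without it, there are new extremal manifolds, which we classify.

\subsection{The main estimate}

\begin{thm}\label{main}
Let $1\leq p\leq\frac{n+1}2$. Assume that $W^{[p]}_\Omega\geq0$, $\Ric_\Omega\geq0$ and $\sigma_p(\Sigma)>0$. If $3\leq p\leq\frac n2$, assume also that $W^{[p-1]}_\Omega\geq0$. Then
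\begin{equation}\label{mainineq}
\lambda'_{1,p}(\Sigma)\geq(n-p+1)\,\sigma_p(\Sigma)\,H(\Sigma),
\end{equation}
with equality if and only if $\Omega$ is a Euclidean ball.
\end{thm}

The assumptions on $\Omega$ hold if its curvature operator is non-negative, as in \cite[Theorem 1]{RS}. By \cite{PW}, it is even enough that the sum of the $n-p+1$ lowest eigenvalues of that operator be non-negative.

Since $(n-p+1)H\geq\sigma_{n-p+1}$, inequality \eqref{mainineq} implies \eqref{rs}. The two coincide for $p=1$, but for $p\geq2$ their ratio can be arbitrarily large. For instance, on the ellipsoid $\varepsilon^{-2}|x|^2+|y|^2=1$ in $\mathbf R^p\times\mathbf R^p$, with $\varepsilon<1$, one has $\sigma_p(\Sigma)=p\varepsilon$ and $nH\geq(p-1)/\varepsilon$. The bound \eqref{rs} is then $p^2\varepsilon^2$, while the bound \eqref{mainineq} is at least $p^2(p-1)/(2p-1)$.

The next theorem makes no assumption in degree $p-1$.

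\begin{thm}\label{pointwise}
Let $1\leq p\leq\frac{n+1}2$, and assume that $W^{[p]}_\Omega\geq0$, $\Ric_\Omega\geq0$ and $\sigma_p(\Sigma)>0$.

\smallskip\noindent{\rm a)} One has
$$
\lambda'_{1,p}(\Sigma)\geq\frac{n+1}2\,\min_{x\in\Sigma}\sigma_p(x)H(x),
$$
with equality if and only if $p=\frac{n+1}2$ and $\Omega$ is a Euclidean ball.

\smallskip\noindent{\rm b)} Let $\theta\in[0,1)$ be the solution of
$\dfrac{\sigma_p(\Sigma)}{1+\theta}+\dfrac{\sigma_{n-p+1}(\Sigma)}{1-\theta}=(n+1)H(\Sigma)$. Then
$$
\lambda'_{1,p}(\Sigma)\geq\frac{\sigma_p(\Sigma)\,\sigma_{n-p+1}(\Sigma)}{1-\theta^2}.
$$
\end{thm}

The number $\theta$ vanishes only when $\sigma_p(\Sigma)=pH(\Sigma)$. Otherwise b) is strictly stronger than \eqref{rs}, in every degree including $p=1$.

\begin{rem}
The closest earlier estimate is due to Savo \cite{savo}; see also Cui and Sun \cite{CS} for bounds under pinching conditions. If the ambient curvature operator is non-negative, $\sigma_p\geq0$ and $p\leq\frac n2$, Savo's theorem gives
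$$
\lambda'_{1,p}(\Sigma)\geq\frac{n-p+1}{n-p}\,\min_\Sigma\sigma_p(nH-\sigma_p),
$$
which is stronger than \eqref{mainineq} in that situation. It rests on the Gauss formula, and needs a sign on the tangential part of the ambient curvature which our assumptions do not provide. Nor does it cover $p=\frac{n+1}2$, where our estimates appear to be new even for Euclidean domains. Together with Theorem \ref{pointwise}\,a), it shows that
$$
\lambda'_{1,p}(\Sigma)\geq(n-p+1)\min_\Sigma\,\sigma_pH
$$
in the whole range $1\leq p\leq\frac{n+1}2$ under the hypotheses of \cite[Theorem 1]{RS}. We do not know whether this last inequality holds for $p\leq\frac n2$ under the hypotheses of Theorem \ref{main}, nor whether the condition on $W^{[p-1]}_\Omega$ in that theorem is necessary.
\end{rem}

\subsection{Rigidity results}

As in \cite{RS}, we call $\Omega$ an \emph{extrinsic ball} if $\Sigma$ is totally umbilical with constant positive mean curvature. We describe the equality case of \eqref{rs} under the sole hypotheses of that inequality.

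\begin{thm}\label{rigid}
Let $1\leq p\leq\frac{n+1}2$, and assume that $W^{[p]}_\Omega\geq0$ and $\sigma_p(\Sigma)>0$.

\smallskip\noindent{\rm a)} If $p$ or $n+1$ is odd, equality holds in \eqref{rs} if and only if $\Omega$ is a Euclidean ball.

\smallskip\noindent{\rm b)} If $p$ and $n+1$ are even, equality holds in \eqref{rs} if and only if $\Omega$ is a K\"ahler extrinsic ball. In that case $\Omega$ is diffeomorphic to a ball, and the eigenvalue $\lambda'_{1,p}(\Sigma)$ is simple on exact $p$-forms unless $\Omega$ is a Euclidean ball.
\end{thm}

A similar alternative, between round and Sasakian spheres, was found by Chow, Koh and Wu \cite{CKW} for the Gallot--Meyer estimate on closed manifolds, under a condition on the curvature operator which implies positive Ricci curvature. Here the Ricci curvature has no sign, and the first difficulty is to prove that $\Sigma$ is umbilical. We deduce this from an integral identity for parallel forms (Lemma \ref{identity}).

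\subsection{Examples}

The exceptional case of Theorem \ref{rigid} does occur, and the assumption on the Ricci curvature cannot be removed from Theorem \ref{main}.

\begin{thm}\label{examples}
Let $n+1=2k\geq4$.

\smallskip\noindent{\rm a)} There is a one-parameter family of non-flat K\"ahler extrinsic balls of dimension $n+1$ such that $W^{[p]}_\Omega\geq0$ for every even $p$. They give equality in \eqref{rs} for all even $p\leq k$.

\smallskip\noindent{\rm b)} If $p=k$ is even, there is a metric on the ball with $W^{[p]}_\Omega\geq0$ and strictly convex boundary for which \eqref{mainineq} fails.
\end{thm}

\section{The Reilly formula and the extension of eigenforms}\label{prelim}

From now on $q=n-p+1$, so that $p\leq q$ and $p<n$. Let $N$ be the inner unit normal, $S=-\nabla N$ the shape operator, and $S^{[r]}$ its extension to $r$-forms as a derivation, with $S^{[0]}=0$. The eigenvalues of $S^{[r]}$ are the sums of $r$ principal curvatures, and those of $nH-S^{[r-1]}$ are the sums of $n-r+1$ of them. In particular
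\begin{equation}\label{bounds}
S^{[p]}\geq\sigma_p,\qquad nH-S^{[p-1]}\geq\sigma_q\geq\frac qp\,\sigma_p .
\end{equation}
Let $J^\star$ denote the restriction of forms to $\Sigma$. For an $r$-form $\xi$ on $\Omega$, $r\geq1$, put $\alpha=J^\star\xi$ and $\beta=i_N\xi$, so that $|\xi|^2=|\alpha|^2+|\beta|^2$ on $\Sigma$. The Reilly formula \cite[Theorem 3]{RS} states that
\begin{equation}\label{reilly}
\begin{aligned}
\int_\Omega|d\xi|^2+|\delta\xi|^2={}&\int_\Omega|\nabla\xi|^2+\scal{W^{[r]}_\Omega\xi}{\xi}\\
&+\int_\Sigma2\scal{\beta}{\delta^\Sigma\alpha}+\scal{S^{[r]}\alpha}{\alpha}+\scal{(nH-S^{[r-1]})\beta}{\beta}.
\end{aligned}
\end{equation}
If $\xi$ is parallel, the Gauss formula gives (see \cite[Section 6]{RS})
\begin{gather}
\nabla^\Sigma_X\alpha=S(X)\wedge\beta,\qquad\nabla^\Sigma_X\beta=-i_{S(X)}\alpha,\label{derivative}\\
\delta^\Sigma\alpha=-(nH-S^{[r-1]})\beta,\qquad d^\Sigma\beta=-S^{[r]}\alpha,\label{ddelta}
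\end{gather}
where vectors are identified with $1$-forms.

By a theorem of Duff and Spencer \cite{DS}, every form $\phi$ on $\Sigma$ has a smooth extension $\hat\phi$ with $J^\star\hat\phi=\phi$ and $\delta d\hat\phi=0$. The Hodge--Morrey decomposition \cite[Section 2.4]{schwarz} writes $\hat\phi$ as the sum of a co-closed form and a form $d\chi$ with $J^\star\chi=0$. Discarding $d\chi$, we may assume that
\begin{equation}\label{extension}
J^\star\hat\phi=\phi,\qquad\delta\hat\phi=0,\qquad\delta d\hat\phi=0 .
\end{equation}
In particular, every exact form on $\Sigma$ is the restriction of a closed and co-closed form on $\Omega$.

The following notation will be used in the proofs of Theorems \ref{main}, \ref{pointwise} and \ref{rigid}. We set
$$
\lambda=\lambda'_{1,p}(\Sigma),\qquad a=\sigma_p(\Sigma),\qquad b=\sigma_q(\Sigma),\qquad h=H(\Sigma),
$$
so that $0<a/p\leq b/q\leq h$. We fix a co-exact $(p-1)$-form $\phi$ with $\delta^\Sigma d^\Sigma\phi=\lambda\phi$ and $\int_\Sigma|\phi|^2=1$, extend it as in \eqref{extension}, and put
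$$
\xi=d\hat\phi,\qquad\alpha=J^\star\xi=d^\Sigma\phi,\qquad\beta=i_N\xi,\qquad\nu=\int_\Omega|\xi|^2>0 .
$$
The Stokes formula gives $\nu=-\int_\Sigma\scal\phi\beta$. Therefore
\begin{equation}\label{norms}
\int_\Sigma|\alpha|^2=\lambda,\qquad\int_\Sigma|\beta|^2\geq\nu^2,
\end{equation}
and the last relation is an equality only if $\beta=-\nu\phi$. If $W^{[p]}_\Omega\geq0$, formula \eqref{reilly} applied to $\xi$ gives
\begin{equation}\label{basic}
2\lambda\nu\geq\int_\Omega|\nabla\xi|^2+\int_\Sigma\scal{S^{[p]}\alpha}{\alpha}+\scal{(nH-S^{[p-1]})\beta}{\beta}.
\end{equation}

\section{Lower bounds involving the mean curvature}

\subsection{Two trace inequalities}

Ros \cite[Theorem 1]{ros} proved that if $\Ric_\Omega\geq0$ and $H>0$, then $\int_\Sigma1/H\geq(n+1)\vol(\Omega)$, with equality only for Euclidean balls. We need a version of this inequality with the weight $|\xi|^2$. Part (i) below is a known mean value inequality (see \cite{GS}), and the function $P$ in the proof is that of Weinberger \cite{wein}.

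\begin{lemma}\label{trace}
Assume that $\Ric_\Omega\geq0$, $W^{[p]}_\Omega\geq0$ and $h=H(\Sigma)>0$. Every closed and co-closed $p$-form $\xi$ satisfies
\begin{align*}
{\rm(i)}\quad&(n+1)\,h\int_\Omega|\xi|^2\leq\int_\Sigma|\xi|^2,\\
{\rm(ii)}\quad&(n+1)\int_\Omega|\xi|^2\leq\int_\Sigma\frac{|\xi|^2}H+\frac1{nh^2}\int_\Omega|\nabla\xi|^2 .
\end{align*}
If a non-zero parallel form gives equality in {\rm(i)} or {\rm(ii)}, then $\Omega$ is a Euclidean ball.
\end{lemma}

\begin{proof}
Let $\rho$ solve $\operatorname{tr}\nabla^2\rho=n+1$ on $\Omega$ with $\rho=0$ on $\Sigma$. Then $\rho\leq0$, and $\nabla\rho=-yN$ on $\Sigma$ for a positive function $y$. The tensor $E=\nabla^2\rho-g$ is trace-free, so $E(N,N)=n(1-Hy)$. The vector field $V=E(\nabla\rho)$ therefore satisfies
$$
\operatorname{div}V=|E|^2+\Ric_\Omega(\nabla\rho,\nabla\rho)\geq|E|^2,\qquad-\scal VN=ny(1-Hy),
$$
the first identity being the Bochner formula. Now $2V$ is the gradient of $P=|\nabla\rho|^2-2\rho$. So $P$ is subharmonic and attains its maximum at a point of $\Sigma$, where $P=y^2$ and $1-Hy\geq0$. It follows that
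\begin{equation}\label{gradient}
|\nabla\rho|\leq1/h\quad\text{on }\Omega .
\end{equation}
The function $|\xi|^2$ is subharmonic because $W^{[p]}_\Omega\geq0$. Since $\rho\leq0$, the Green formula gives
\begin{equation}\label{green}
(n+1)\int_\Omega|\xi|^2\leq\int_\Sigma y|\xi|^2,
\end{equation}
and (i) follows from \eqref{gradient}.

Next we integrate the divergence of $|\xi|^2V$:
$$
n\int_\Sigma y(1-Hy)|\xi|^2\geq\int_\Omega|E|^2|\xi|^2-2|E||\nabla\rho||\xi||\nabla\xi|\geq-\frac1{h^2}\int_\Omega|\nabla\xi|^2 .
$$
As $(1-Hy)^2\geq0$, we have $y(1-Hy)\leq\frac1H-y$. Hence $\int_\Sigma y|\xi|^2$ is at most the right-hand side of (ii), and \eqref{green} gives (ii). The last assertion follows from the theorem of Ros, since a parallel form has constant norm.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $p=1$ the statement is that of Raulot and Savo, so let $p\geq2$. We prove two lower bounds for $\lambda$. The first is non-decreasing in $\nu$, the second is decreasing, and both equal $qah$ at $\nu=ph$.

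\smallskip\noindent\textbf{First bound.} By \eqref{basic} and \eqref{bounds},
$$
2\lambda\nu\geq\int_\Omega|\nabla\xi|^2+a\int_\Sigma|\xi|^2+\frac{q-p}p\,a\int_\Sigma|\beta|^2 .
$$
We drop the first term and use Lemma \ref{trace}\,(i) and \eqref{norms}. This gives $2\lambda\geq(p+q)ah+\frac{q-p}pa\nu$, that is,
\begin{equation}\label{first}
\lambda\geq qah+\frac{q-p}{2p}\,a\,(\nu-ph).
\end{equation}
If equality holds in \eqref{first}, then $\xi$ is parallel and gives equality in Lemma \ref{trace}\,(i), so that $\Omega$ is a Euclidean ball. Conversely, the unit ball gives equality in \eqref{mainineq} because $\lambda'_{1,p}(\mathbf S^n)=pq$. This proves the theorem when $p=q$.

\smallskip\noindent\textbf{Second bound.} Let $2\leq p<q$. Then $W^{[p-1]}_\Omega\geq0$; for $p=2$ this is the assumption on the Ricci curvature.

The $q$-form $\star_\Sigma\phi$ is exact, so it extends to a closed and co-closed form on $\Omega$. Taking the Hodge dual, with a suitable sign, we get a closed and co-closed $p$-form $\zeta$ with $i_N\zeta=-\phi$. By \eqref{reilly},
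$$
0\geq\int_\Sigma-2\scal{d^\Sigma\phi}{J^\star\zeta}+a|J^\star\zeta|^2+\scal{(nH-S^{[p-1]})\phi}{\phi}.
$$
The sum of the first two terms is at least $-|d^\Sigma\phi|^2/a$. Hence
\begin{equation}\label{neumann}
\lambda\geq a\Big(nh-\int_\Sigma\scal{S^{[p-1]}\phi}\phi\Big).
\end{equation}
This is also a consequence of \cite[Theorem 3.1]{GHR} in degree $q$.

To estimate the last integral we apply \eqref{reilly} to the $(p-1)$-form $\hat\phi$, as is done in \cite{RS2} for the Dirichlet-to-Neumann operator. We have $\delta\hat\phi=0$ and $\delta^\Sigma\phi=0$. The term which is quadratic in $i_N\hat\phi$ is non-negative, because $\sigma_{q+1}>0$. Finally $|\nabla\hat\phi|^2\geq\frac1p|d\hat\phi|^2$ by \cite{GM}. We obtain
$$
\int_\Sigma\scal{S^{[p-1]}\phi}\phi\leq\frac{p-1}p\,\nu .
$$
Note that $S^{[p-1]}$ is not required to have a sign. Substituting in \eqref{neumann},
\begin{equation}\label{second}
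\lambda\geq qah-\frac{p-1}p\,a\,(\nu-ph).
\end{equation}

If $\nu<ph$, then $\lambda>qah$ by \eqref{second}. If $\nu\geq ph$, then $\lambda\geq qah$ by \eqref{first}, and $\lambda=qah$ forces equality in \eqref{first}, so that $\Omega$ is a Euclidean ball.\qed

\subsection{Proof of Theorem \ref{pointwise}}

a) Let $c=\min_\Sigma\sigma_pH$. Evaluating $\sigma_pH$ at a minimum point of $H$ shows that $c\leq ph^2$. Since $\sigma_q\geq\sigma_p\geq c/H$, inequality \eqref{basic} and Lemma \ref{trace}\,(ii) give
$$
2\lambda\nu\geq\int_\Omega|\nabla\xi|^2+c\int_\Sigma\frac{|\xi|^2}H\geq(n+1)c\,\nu+\Big(1-\frac pn\Big)\int_\Omega|\nabla\xi|^2 .
$$
This proves the inequality. In case of equality, $\xi$ is parallel because $p<n$, and it gives equality in Lemma \ref{trace}\,(ii). So $\Omega$ is a Euclidean ball. On the unit ball the inequality reads $pq\geq\frac{n+1}2p$, which is an equality exactly when $p=q$.

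\smallskip\noindent b) The function $F(t)=\frac a{1+t}+\frac b{1-t}$ is strictly increasing and unbounded on $[0,1)$, because $b\geq a$. Moreover $F(0)=a+b\leq(n+1)h$, with equality exactly when $a=ph$. So $\theta$ is well defined. Put
$$
x=\frac a{\lambda\nu}\int_\Sigma|\alpha|^2,\qquad z=\frac b{\lambda\nu}\int_\Sigma|\beta|^2 .
$$
By \eqref{basic} and \eqref{norms}, $x+z\leq2$ and $xz\geq ab/\lambda$. Thus $ab/\lambda=1-t^2$ for some $t\in[0,1)$, and $x(2-x)\geq1-t^2$ gives $x\leq1+t$. By Lemma \ref{trace}\,(i),
$$
(n+1)h\leq\lambda\Big(\frac xa+\frac{2-x}b\Big)\leq\lambda\Big(\frac{1+t}a+\frac{1-t}b\Big)=F(t).
$$
Hence $t\geq\theta$, which is the assertion.\qed

\section{Rigidity without the Ricci curvature}

In this section we only assume that $W^{[p]}_\Omega\geq0$ and $\sigma_p(\Sigma)>0$.

\subsection{The boundary is umbilical}

At a point of $\Sigma$, let $(e_1,\dots,e_n)$ be an orthonormal basis of principal directions. For $A\subset\{1,\dots,n\}$, let $e_A$ be the corresponding exterior monomial and $A^c$ the complement of $A$, and set
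$$
\eta_A=\sum_{j\in A}\eta_j,\qquad Q_A=\eta_A(nH-2\eta_A)+\sum_{j\in A}\eta_j^2 .
$$
We expand the tangential and normal parts of a $p$-form as
$$
\alpha=\sum_{|A|=p}\alpha_A\,e_A,\qquad\beta=\sum_{|A|=q}\beta_A\,e_{A^c},
$$
and we regard $\alpha$ as a form of $\Omega$ along $\Sigma$ with $i_N\alpha=0$.

\begin{lemma}\label{identity}
If $\xi$ is a parallel $p$-form on $\Omega$, $\alpha=J^\star\xi$ and $\beta=i_N\xi$, then
$$
\int_\Sigma\scal{W^{[p]}_\Omega\alpha}\alpha=-\int_\Sigma\Big(\sum_{|A|=p}Q_A\alpha_A^2+\sum_{|A|=q}Q_A\beta_A^2\Big).
$$
\end{lemma}

The proof is a computation, which we postpone to Section \ref{proofidentity}.

\begin{prop}\label{umbilic}
Equality holds in \eqref{rs} if and only if $\Omega$ is an extrinsic ball carrying a non-zero parallel $p$-form. In that case $\Sigma$ is connected, and every exact eigenform for $\lambda'_{1,p}(\Sigma)$ is the restriction of a parallel form.
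\end{prop}

\begin{proof}
On an extrinsic ball, \eqref{ddelta} shows that a non-zero parallel $p$-form restricts to a non-zero exact eigenform with eigenvalue $pqH^2$. So equality holds in \eqref{rs}.

Conversely, assume that $\lambda=ab$. By \eqref{basic}, \eqref{bounds} and \eqref{norms},
$$
2\lambda\nu\geq a\int_\Sigma|\alpha|^2+b\int_\Sigma|\beta|^2\geq2\sqrt{ab\lambda}\,\nu=2\lambda\nu .
$$
All the inequalities used are thus equalities. This means that $\xi$ is parallel, that $\beta=-\nu\phi$, that
\begin{equation}\label{balance}
a\int_\Sigma|\alpha|^2=b\int_\Sigma|\beta|^2,
\end{equation}
and that, at every point, $\eta_A=a$ whenever $\alpha_A\neq0$ and $\eta_A=b$ whenever $\beta_A\neq0$. The eigenform $\phi$ was arbitrary. If we choose it supported on one component of $\Sigma$, the non-zero parallel form $\xi$ vanishes on any other component. Hence $\Sigma$ is connected.

Put $c_1=a/p$ and $c_2=b/q$, so that $c_1\leq c_2\leq H$. We use $\sum_{j\in A}\eta_j^2\geq\eta_A^2/|A|$ and $n=p+q-1$. If $\alpha_A\neq0$, then
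$$
Q_A\geq a\big(nH-(2p-1)c_1\big)=a\big(n(H-c_2)+(2p-1)(c_2-c_1)+(q-p)c_2\big).
$$
If $\beta_A\neq0$, then
$$
Q_A\geq b\big(nH-(2q-1)c_2\big)=b\big(n(H-c_2)-(q-p)c_2\big).
$$
We insert these bounds in Lemma \ref{identity}. The terms containing $(q-p)c_2$ cancel by \eqref{balance}, and $W^{[p]}_\Omega\geq0$ leaves
$$
0\geq n\int_\Sigma(H-c_2)\big(a|\alpha|^2+b|\beta|^2\big)+(2p-1)(c_2-c_1)\,a\int_\Sigma|\alpha|^2 .
$$
Since $|\alpha|^2+|\beta|^2$ is a positive constant, $H=c_2=c_1$ everywhere. So $H$ is constant and $\sigma_p\geq pH$. As $p<n$, all the principal curvatures are equal.
\end{proof}

\subsection{Reducible holonomy}

We now study the holonomy of $\Omega$. The comparison with the cone over the boundary follows Semmelmann \cite{sem} and Jentsch, Moroianu and Semmelmann \cite{JMS}.

\begin{lemma}\label{reducible}
An extrinsic ball whose restricted holonomy group is reducible is flat.
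\end{lemma}

\begin{proof}
Normalize the metric so that $S$ is the identity. The tangent bundle of the universal cover $\tilde\Omega$ is an orthogonal sum $T_1\oplus T_2$ of non-zero parallel subbundles. The curvature tensor splits accordingly as $R=R_1+R_2$, and $|R_1|$ is constant along curves tangent to $T_2$. By symmetry it is enough to show that $R_1=0$.

Let $\Sigma'$ be a component of $\partial\tilde\Omega$. It is complete. By the Gauss formula, the tangent bundle of the cone over $\Sigma'$, with its connection, is the pull-back of $T\tilde\Omega|_{\Sigma'}$. So the cone has reducible holonomy. Gallot \cite{gallot} proved that a reducible cone over a complete manifold is flat. Hence $R(X,Y)=0$ for all $X,Y$ tangent to $\Sigma'$. At a point where $N\notin T_1$ the projection $T\Sigma'\to T_1$ is onto, so $R_1=0$ there. Such points are dense: if $N\in T_1$ on an open subset of $\Sigma'$, then $\nabla_XN=-X$ gives $T_2=0$. Thus $R_1=0$ on $\partial\tilde\Omega$.

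Let $K$ be the set of points $x\in\tilde\Omega$ such that every geodesic issuing from $x$ in a direction of $T_2$ is defined for all times. If $R_1(x)\neq0$, these geodesics cannot reach the boundary, so $x\in K$. We show that $K$ is empty.

Let $d$ be the distance to the boundary. The function $\frac12d^2-d$ has Hessian $g$ along the boundary, so it is uniformly convex on some collar $\{d\leq2\varepsilon\}$. A non-constant geodesic through a point with $d<2\varepsilon$ therefore leaves $\tilde\Omega$ in one of its two directions. Consequently, the non-constant geodesics which are defined for all times lie in $\{d\geq2\varepsilon\}$. It follows that $K$ is closed and that $K\neq\tilde\Omega$.

By the Hopf--Rinow theorem, $K$ is a union of leaves of $T_2$. Let $x\in K$, and let $w\in T_1$ be a vector at $x$ with $|w|<\varepsilon$. If $\gamma$ is a geodesic from $x$ tangent to $T_2$ and $w(t)$ is the parallel transport of $w$ along it, the local product structure shows that $t\mapsto\exp_{\gamma(t)}w(t)$ is a geodesic tangent to $T_2$. It is defined for all times, and every direction of $T_2$ at $\exp_xw$ is obtained in this way. So $\exp_xw\in K$, and $K$ is open. As $\tilde\Omega$ is connected, $K$ is empty.
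\end{proof}

\subsection{K\"ahler extrinsic balls}

\begin{lemma}\label{ball}
A K\"ahler extrinsic ball $\Omega$ of real dimension at least $4$, with connected boundary and $H^2(\Omega,\mathbf R)=0$, is diffeomorphic to a closed ball.
\end{lemma}

\begin{proof}
The boundary is strictly convex, hence strongly pseudoconvex. By a theorem of Heunemann and Ohsawa \cite[Theorem 6.3.15]{MM}, a compact complex manifold with strongly pseudoconvex boundary is a domain in a larger complex manifold. Let $U\supset\Omega$ be a slightly larger sublevel set of a defining function which is strictly plurisubharmonic near $\Sigma$. By Grauert's theorem \cite{grauert}, $U$ is holomorphically convex. A compact irreducible analytic subset of $U$ of positive dimension would lie in the interior of $\Omega$, by the maximum principle. This is excluded by the Stokes formula, because the K\"ahler form is exact. So $U$ is Stein, and we regard it as a closed complex submanifold of some $\mathbf C^l$.

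Let $z$ be one of the coordinate functions. Since $z$ is holomorphic and the metric is K\"ahler, $\nabla^2z$ has type $(2,0)$. For a vector $X$ of type $(0,1)$ tangent to $\Sigma$ we get
$$
X\big(dz(N)\big)=\nabla^2z(X,N)-H\,dz(X)=0 .
$$
Thus the components of $N:\Sigma\to\mathbf C^l$ are CR functions. By the theorem of Kohn and Rossi \cite{KR}, smooth CR functions on a connected strongly pseudoconvex boundary, in complex dimension at least $2$, extend holomorphically to the domain and smoothly up to the boundary. Let $Z:\Omega\to\mathbf C^l$ be the extension of $N$. If an entire function $G$ vanishes on $U$, then $dG(Z)$ is holomorphic and vanishes on $\Sigma$, hence on $\Omega$. The differentials of such functions define the tangent spaces of $U$. So $Z$ is a holomorphic vector field on $\Omega$, and it points inward along $\Sigma$. Its flow $\Phi_t$, $t>0$, maps $\Omega$ holomorphically into its interior.

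There is $\kappa<1$ such that $\diam f(\Phi_1(\Omega))\leq\kappa\diam f(\Omega)$ for every continuous $f:\Omega\to\mathbf C$ which is holomorphic in the interior. Otherwise Montel's theorem would give a holomorphic function on the interior whose image has diameter $1$, this diameter being attained on the compact set $\Phi_1(\Omega)$. That would contradict the open mapping theorem. Applying the inequality repeatedly to the coordinates, we see that the nested compact sets $\Phi_j(\Omega)$ shrink to an interior point $o$. It is a zero of $Z$, and $d\Phi_j(o)\to0$ by the Cauchy estimates. The eigenvalues of the linearization of $Z$ at $o$ therefore have negative real parts, and $Z$ points strictly inward along the boundary of a small coordinate ellipsoid $D$ centred at $o$.

Every trajectory other than $o$ starts on $\Sigma$, because $\bigcap_j\Phi_j(\Omega)=\{o\}$, and crosses $\partial D$ exactly once. So $\Omega$ is obtained from $D$ by attaching a collar.
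\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

By Proposition \ref{umbilic}, equality holds for Euclidean balls. It also holds for K\"ahler extrinsic balls when $p$ is even, since the power $\omega^{p/2}$ of the K\"ahler form is parallel.

Conversely, assume that equality holds and that $\Omega$ is not a Euclidean ball. By \cite[Theorem 5]{RS}, the Ricci curvature is negative somewhere. On the other hand the scalar curvature is non-negative, because the trace of $W^{[p]}_\Omega$ is $\binom{n-1}{p-1}$ times the scalar curvature. So $\Omega$ is not Einstein.

By Proposition \ref{umbilic}, $\Omega$ is an extrinsic ball with a non-zero parallel $p$-form. Its restricted holonomy group is thus a proper subgroup of $SO(n+1)$, and it is irreducible by Lemma \ref{reducible}. By the Berger--Simons theorem \cite[Chapters 10 and 14]{besse}, which does not require completeness, a metric with such a holonomy group is Einstein unless $n+1=2k$ and the group is $U(k)$. We are therefore in this last case. The $U(k)$-invariant forms are spanned by the powers of the K\"ahler form $\omega$. So $p$ is even, and the eigenvalue is simple by Proposition \ref{umbilic}.

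The parallel complex structure is unique up to sign, so it is defined on a connected cover $\Omega'$ of $\Omega$ of degree at most two. Equality holds in \eqref{rs} on $\Omega'$ as well, and $\partial\Omega'$ is connected, again by Proposition \ref{umbilic}. Since $p\leq k$, exterior multiplication by $\omega^{(p-2)/2}$ is injective on $2$-forms. It intertwines $W^{[2]}$ and $W^{[p]}$, because it commutes with the Hodge Laplacian and with $\nabla^\star\nabla$. Hence $W^{[2]}_{\Omega'}\geq0$. Together with $\sigma_2>0$, this implies $H^2(\Omega',\mathbf R)=0$ by \cite[Theorem 4]{RS}. By Lemma \ref{ball}, $\Omega'$ is diffeomorphic to a closed ball. By Brouwer's theorem it has no involution without fixed points, so $\Omega'=\Omega$.\qed

\section{Construction of the examples}

We prove Theorem \ref{examples}. Let $\tau$ be the standard contact form of $\mathbf S^{2k-1}$. The round metric is $\tau^2+g_0$, where $g_0$ is the pull-back of the Fubini--Study metric of holomorphic sectional curvature $4$. For $0<\varepsilon<1$, consider on $\mathbf R^{2k}$, in polar coordinates, the metric
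$$
g=\frac{dt^2}u+t^2\big(u\,\tau^2+g_0\big),\qquad u(t)=1-\varepsilon t^2(2-t^2)\geq1-\varepsilon .
$$
It is smooth at the origin, since $t\,dt$ and $t^2\tau$ are smooth and $(u-1)/t^2$ is a polynomial in $t^2$. It is a $U(k)$-invariant K\"ahler metric in the usual Calabi form, with K\"ahler form $\omega=\frac12d(t^2\tau)$. (It belongs to the known family of rotationally symmetric Bochner--K\"ahler metrics, see \cite{bryant}.) The principal curvatures of a level set of $t$ are
\begin{equation}\label{curvatures}
\kappa=\frac{\sqrt u}t\quad\text{on }\ker\tau,\qquad\kappa+\frac{u'}{2\sqrt u}\quad\text{along the Hopf fibres},
\end{equation}
where $u'=4\varepsilon t(t^2-1)$. In particular $\Omega=\{t\leq1\}$ is an extrinsic ball.

\subsection{Non-flat extremals}

Let $I$ be the complex structure, $e$ the radial unit vector and $X$ a unit vector orthogonal to $e$ and $Ie$. The formulas for the sectional curvatures of a doubly warped metric give
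\begin{gather*}
K(e,X)=-\frac{u'}{2t}=2\varepsilon(1-t^2),\qquad K(e,Ie)=-\frac{u''}2-\frac{3u'}{2t}=\varepsilon(8-12t^2),\\
K(X,IX)=\frac{4(1-u)}{t^2}=\varepsilon(8-4t^2).
\end{gather*}
These three numbers determine a $U(k-1)$-invariant K\"ahler curvature tensor. Let $R_l$ be the curvature tensor of $\mathbf{CP}^l$ with holomorphic sectional curvature $4$. We place $R_1$ on the complex line spanned by $e$, and $R_{k-1}$ on its orthogonal complement. Then
\begin{equation}\label{tensor}
R=2\varepsilon(1-t^2)R_k+\varepsilon t^2(R_{k-1}-R_1).
\end{equation}
In particular $g$ is not flat.

The curvature term $W(R)$ of the Bochner formula is linear in $R$. The operator $W(R_l)$ commutes with $U(l)$ and with the Lefschetz operators, so it is a scalar on the primitive forms of each type $(r,s)$, $r+s\leq l$. The tensor $R_l$ has Ricci curvature $2(l+1)$, and its curvature operator equals $2$ on primitive $(1,1)$-forms and $0$ on $(2,0)$-forms. Evaluating formula \eqref{W} below on $dz_1\wedge\dots\wedge dz_r\wedge d\bar z_{r+1}\wedge\dots\wedge d\bar z_{r+s}$, we find that this scalar is
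$$
2(l+1)(r+s)-4rs .
$$
It is at least $(l+2)(r+s)$, and it equals $2(l+1)$ when $r+s=1$. By the Lefschetz decomposition, $W(R_l)\geq0$ in all degrees and $W(R_l)\geq4$ in odd degrees.

Let $p$ be even. The operators $W(R_1)$ and $W(R_{k-1})$ preserve each summand $\Lambda^j(\mathbf R^2)\otimes\Lambda^{p-j}(\mathbf R^{2k-2})$. The first vanishes for $j=0,2$. For $j=1$ it equals $4$, and then $p-j$ is odd. Hence $W(R_{k-1}-R_1)\geq0$ on $p$-forms, and \eqref{tensor} gives
\begin{equation}\label{Wexample}
W^{[p]}\geq2\varepsilon(1-t^2)\,W(R_k).
\end{equation}
This is non-negative on $\Omega$. Part a) now follows from Proposition \ref{umbilic}.

\subsection{Failure of the main estimate without the Ricci condition}

Let $p=k$ be even, so that $q=p$. Fix $\varepsilon$, and let $\Omega_s=\{t\leq1+s\}$ for small $s>0$, with boundary $\Sigma_s$. We evaluate $\kappa$ and $u$ at $t=1+s$. By \eqref{curvatures} and \eqref{ddelta}, the tangential and normal parts of $\omega^{p/2}$ satisfy $d^\Sigma\beta=-p\kappa\alpha$ and $\delta^\Sigma\alpha=-p\kappa\beta$. Therefore
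$$
\lambda'_{1,p}(\Sigma_s)\leq p^2\kappa^2 .
$$
By \eqref{Wexample}, $W^{[p]}\geq0$ for $t\leq1$ and $W^{[p]}\geq-Cs$ on $\Omega_s$, with $C$ independent of $s$. We remove the negative part by a conformal change.

In dimension $2p$, the operator $W^{[p]}$ is the sum of a term depending only on the Weyl tensor and of $\frac p{2(2p-1)}$ times the scalar curvature \cite{bourguignon}. By the transformation law of the scalar curvature, the metric $\tilde g=f^{2/(p-1)}g$ has
$$
\tilde W^{[p]}=f^{-2/(p-1)}\Big(W^{[p]}+\frac p{p-1}\,\frac{\Delta f}f\Big),\qquad\Delta=\delta d .
$$
Choose a smooth radial function $\psi$ with $0\leq\psi\leq2Cs$, equal to $0$ for $t\leq1-s$ and to $2Cs$ for $t\geq1$. Let $f$ solve $\Delta f=\psi$ with $f=1$ on $\Sigma_s$. It is radial, and the divergence theorem gives $|\nabla f|=O(s^2)$. So $1\leq f\leq2$ for small $s$, and $\tilde W^{[p]}\geq0$.

The metric of the boundary is unchanged, and its principal curvatures change by $O(s^2)$. For $\tilde g$ we thus have
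$$
\sigma_p=p\kappa+O(s^2),\qquad H=\kappa+\frac{u'}{2n\sqrt u}+O(s^2).
$$
Since $u'\geq8\varepsilon s$, we get $p\,\sigma_pH>p^2\kappa^2\geq\lambda'_{1,p}(\Sigma_s)$ for small $s$. This proves part b).\qed

\section{Proof of Lemma \ref{identity}}\label{proofidentity}

Put $e_0=N$, let $i_j$ be the interior product with $e_j$, and set $R_{jklm}=\scal{R(e_j,e_k)e_m}{e_l}$, so that $R_{jkjk}$ is a sectional curvature. The curvature term of the Bochner formula is given by
\begin{equation}\label{W}
\scal{W\psi}{\psi'}=\sum_{j,k=0}^n\Ric_{jk}\scal{i_j\psi}{i_k\psi'}-\frac12\sum_{j,k,l,m=0}^nR_{jklm}\scal{i_ki_j\psi}{i_mi_l\psi'}.
\end{equation}
Along $\Sigma$ we have $\xi=\alpha+N\wedge\beta$. As $\xi$ is parallel, $W\xi=0$. Therefore
\begin{equation}\label{offdiagonal}
\scal{W\alpha}\alpha=-\scal{W\alpha}{N\wedge\beta}.
\end{equation}

From now on the indices run from $1$ to $n$, and $\nabla$ is the connection of $\Sigma$. Define tensors on $\Sigma$ by
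$$
v_j=\scal{i_j\alpha}\beta,\qquad w_{jkl}=\scal{i_ki_j\alpha}{i_l\beta}.
$$
The Codazzi equation reads $R_{jk0l}=\nabla_jS_{kl}-\nabla_kS_{jl}$, and it gives $\Ric_{j0}=\nabla_j(nH)-\sum_k\nabla_kS_{jk}$. Since $w_{jkl}=-w_{kjl}$, formula \eqref{W} becomes
$$
\scal{W\alpha}{N\wedge\beta}=\sum_j\Big(\nabla_j(nH)-\sum_k\nabla_kS_{jk}\Big)v_j-2\sum_{j,k,l}(\nabla_jS_{kl})\,w_{jkl}.
$$
We integrate by parts, and only then express the integrand in a basis of principal directions:
\begin{equation}\label{parts}
\int_\Sigma\scal{W\alpha}{N\wedge\beta}=\int_\Sigma\Big(-\sum_j(nH-\eta_j)\nabla_jv_j+2\sum_{j\neq k}\eta_k\nabla_jw_{jkk}\Big).
\end{equation}
By \eqref{derivative}, $\nabla_j\alpha=\eta_j\,e_j\wedge\beta$ and $\nabla_j\beta=-\eta_j\,i_j\alpha$. Hence, for fixed $j$ and $k\neq j$,
\begin{align*}
\nabla_jv_j&=\eta_j\big(|e_j\wedge\beta|^2-|i_j\alpha|^2\big)=\eta_j\Big(\sum_{A\ni j}\beta_A^2-\sum_{A\ni j}\alpha_A^2\Big),\\
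\nabla_jw_{jkk}&=\eta_j\big(\scal{i_ki_j(e_j\wedge\beta)}{i_k\beta}-|i_ki_j\alpha|^2\big)=\eta_j\Big(\sum_{A\ni j,\;A\not\ni k}\beta_A^2-\sum_{A\ni j,k}\alpha_A^2\Big).
\end{align*}
In the integrand of \eqref{parts}, the coefficient of $\alpha_A^2$ is therefore
$$
\sum_{j\in A}\eta_j(nH-\eta_j)-2\Big(\eta_A^2-\sum_{j\in A}\eta_j^2\Big)=Q_A,
$$
and the coefficient of $\beta_A^2$ is
$$
-\sum_{j\in A}\eta_j(nH-\eta_j)+2\eta_A(nH-\eta_A)=Q_A .
$$
Together with \eqref{offdiagonal}, this proves the lemma.\qed

\end{document}
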